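\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\McN}{\mathcal M}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Br}{Br}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremI}{Theorem I}
\newtheorem*{theoremII}{Theorem II}
\newtheorem*{theoremIII}{Theorem III}
\newtheorem*{claimnonum}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}

\begin{document}
\title[MV-algebras up to elementary equivalence]
{Finitely presented MV-algebras up to elementary equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{rigidity problem} for a variety asks which finitely presented
algebras are determined, among finitely presented algebras, by their
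first-order theory. The \emph{classification problem} asks for invariants
that decide elementary equivalence. We solve the first problem for
MV-algebras: the rigid algebras are exactly those whose maximal spectrum has
dimension at most one. Every other finitely presented MV-algebra shares its
theory with infinitely many pairwise non-isomorphic finitely presented
algebras that are not free over any Kleene algebra. This applies to the free
MV-algebra on $n\geq2$ generators, so neither freeness nor freeness over a
Kleene algebra can be recognised by first-order conditions. We solve the
second problem up to dimension two, and hence for all finitely presented
algebras with two generators. The proofs use a geometric criterion for
elementary equivalence, valid in all dimensions, and a modular symbol of
level $11$.
\end{abstract}
\maketitle

\section{Introduction.}

Fix a variety of algebras, and write $A\equiv B$ when two of its members
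satisfy the same first-order sentences. A finitely presented algebra is
specified by a finite amount of data, and one would like to know how much of
these data its theory retains. This leads to two problems.
\begin{enumerate}
\item[(I)] \emph{The rigidity problem.} Determine the finitely presented
algebras $A$ such that every finitely presented $B\equiv A$ is isomorphic to
$A$.
\item[(II)] \emph{The classification problem.} Find explicit conditions on
finitely presented algebras $A$ and $B$ that are equivalent to $A\equiv B$.
\end{enumerate}
Every finitely generated commutative ring is rigid in the sense of (I)
\cite{akns}. Non-Abelian free groups are not, by the solution of Tarski's
problems \cite{km,sela}. Closer to our subject, Glass, Macintyre and Point
\cite{gmp} proved that free Abelian lattice-ordered groups of different
finite ranks have different theories. We know of no earlier solution of (I)
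or (II) for MV-algebras, even when $A$ is free on two generators.

These problems bear on the recognition problem of Aguzzoli, Cabrer and Marra
\cite{acm}. They proved that an MV-algebra is free over a finite Kleene
algebra precisely when it has a Kleene basis. Their condition asks that the
basis generate the algebra, which is not a first-order requirement. It will
turn out that no set of first-order sentences can replace it, even among
finitely presented algebras.

We refer to \cite{cdm,mundici} for MV-algebras. The finitely presented ones
are the algebras $\McN(P)$ of $[0,1]$-valued continuous piecewise linear
functions with integer coefficients on a rational polyhedron $P$, and $P$ is
the maximal spectrum. The free algebra on $n$ generators is
$\McN_n=\McN([0,1]^n)$. The isomorphism type of $\McN(P)$ is determined by a
regular triangulation of $P$, with each vertex weighted by its denominator.
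Stellar subdivision of a simplex preserves this type, provided the weight of
the new vertex is the sum of the weights of the simplex. Our basic finding is
that first-order logic is largely insensitive to this proviso.

Call a manifold inside $P$ \emph{balanced} if, at each simplex of codimension
one, the sum of the two opposite weights is divisible by the greatest common
divisor of the weights of that simplex. Theorem I, proved in
Section~\ref{s:criterion}, says that \emph{in a balanced open part of $P$ of
dimension at least two, the theory of $\McN(P)$ sees at most the piecewise
linear topology, the number of points of each denominator, and certain
residues along the frontier}. Theorem II, proved in Section~\ref{s:class},
says that \emph{up to dimension two the resulting criterion for elementary
equivalence is also necessary}. This solves (II) in those dimensions. For
example, $\McN(Q)\equiv\McN_2$ exactly when $Q$ is a disc with balanced
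interior, its boundary is $\Z$-homeomorphic to that of the square, and it has
as many points of each denominator as the square.

Isomorphisms preserve more. One can find two disjoint triangles in the square
whose vertices have the same denominators, congruent to $0,1,3$ modulo $11$,
and which are regularly triangulated from interior points of denominators
congruent to $4$ and to $2$, respectively. Exchange these last two weights.
By Theorem I the theory does not change. The algebra does, because a certain
``total angle'', which vanishes at every point of the square, is now non-zero
at two points. In Section~\ref{s:rigidity} this construction gives
Theorem III: \emph{$\McN(P)$ is rigid if $\dim P\leq1$; otherwise it is
elementarily equivalent to infinitely many pairwise non-isomorphic finitely
presented MV-algebras that are not free over any Kleene algebra}. This solves
(I) in all dimensions.

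Section~\ref{s:background} collects the background.
Section~\ref{s:threshold} reduces elementary equivalence to isomorphism of
certain commutative monoids, and Section~\ref{s:modifications} constructs
isomorphisms between these monoids. The reduction is in the spirit of
Feferman and Vaught \cite{fv}, and of the Shen--Weispfenning theorem on
divisible lattice-ordered groups of functions (see \cite{sw}). The
isomorphisms come from an intertwining argument of the kind used by Elliott
\cite{elliott}. The angle is a modular symbol in the sense of Manin
\cite{manin}. Congruence subgroups appear in the piecewise unimodular
geometry of the plane in Greenberg's work \cite{greenberg}, and modular
symbols were used as invariants of blow-ups by Kontsevich, Pestun and
Tschinkel \cite{kpt}.

\section{Rational polyhedra and their cones.}\label{s:background}

All polyhedra, triangulations and piecewise linear (PL) maps are rational.
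See \cite{rs} for PL topology, and \cite{mundici} for the facts on regular
triangulations recalled here.

A \emph{cone} is a finite union $X\subseteq\R^d$ of rational polyhedral
cones. Its \emph{lattice points} are the elements of $X\cap\Z^d$. A
continuous map $X\to\R^e$ is \emph{integral} if it is given by an integer
matrix on each of finitely many polyhedral cones covering $X$. An
\emph{isomorphism} of cones is an integral bijection with integral inverse.
The integral maps $X\to\R$ form a countable lattice-ordered group $G(X)$.

A triangulation of $X$ by simplicial cones is \emph{regular} if each of them
is spanned by part of a basis of $\Z^d$. We speak of simplices, and call the
spanning vectors vertices. Every triangulation has a regular subdivision on
which finitely many given PL maps are linear, and in which finitely many
given subcones are subcomplexes. Any assignment of integer vectors to the
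vertices of a regular triangulation extends linearly to an integral map. The
\emph{hat} of a vertex takes the value $1$ there and $0$ at the other
vertices.

To a polyhedron $P$ we attach the cone $X$ over $P\times\{1\}$, and the last
coordinate $u\in G(X)$. Then $\McN(P)$ is the interval $[0,u]$ of $G(X)$, and
$\den x$ is the value of $u$ at the primitive lattice point over $x$. We have
$\McN(P)\cong\McN(Q)$ if and only if there is a \emph{$\Z$-homeomorphism}
$P\to Q$, that is, an isomorphism of the cones preserving $u$.

Conversely, let $K$ be a finite abstract simplicial complex on $V$, with
positive integer weights $w$. Put
$|K|=\bigcup_{\sigma\in K}\R_{\geq0}^{\sigma}\subseteq\R^V$ and
$u=\sum_v w(v)x_v$. Then $(|K|,u)$ is isomorphic to the cone of the
polyhedron $\{u=1\}$. We write $*$ for joins, and $K_\sigma$ for the stellar
subdivision of $K$ at $\sigma$. Sending the new vertex to the sum of the
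vertices of $\sigma$ gives an isomorphism $|K_\sigma|\cong|K|$. It preserves
$u$ if the new weight is $\sum_{v\in\sigma}w(v)$; this is a \emph{Farey
subdivision}.

\begin{definition}
In a regular triangulation of $P$, the \emph{index} $\ind\tau$ of a simplex
is the greatest common divisor of the denominators of its vertices. A
\emph{side} is a pair $(\tau,\sigma)$, where $\sigma=\tau*v$ is a maximal
simplex. Its \emph{residue} is $\den v$ modulo $\ind\tau$. An open subset
$W\subseteq P$ is a \emph{balanced manifold} if it is a PL $n$-manifold
without boundary and, at every $(n-1)$-simplex meeting $W$, the residues of
the two sides add up to zero.
\end{definition}

The index of $\tau$ generates the image under $u$ of the lattice spanned by
$\tau$, and $v$ is determined modulo that lattice by the half-space
containing $\sigma$. So indices and residues are inherited by subdivisions.
The two residues at an $(n-1)$-simplex that cuts through an old $n$-simplex
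always add up to zero. Hence being balanced does not depend on the
triangulation. Since $\ind\sigma=\gcd(\ind\tau,\den v)$, all $n$-simplices
meeting a connected balanced $W$ have the same index. It is the greatest
common divisor of the denominators occurring in $W$.

A subcomplex $S\subseteq K$ is \emph{full} if it contains every simplex of
$K$ whose vertices lie in $S$. We need the following form of Alexander's
theorem.

\begin{lemma}\label{l:alexander}
Let $K,K'$ be pure complexes that contain $S$ as a full subcomplex, and are PL
homeomorphic by a map fixing $S$ pointwise. Then $K$ and $K'$ are connected
by stellar subdivisions at simplices having a vertex outside $S$, and their
inverses.
\end{lemma}
\begin{proof}
By the relative Alexander theorem \cite[Theorem 3.2.B]{tv}, they are connected
by stellar subdivisions at simplices not in $S$, and their inverses. Call such
a simplex \emph{good} if it has a vertex outside $S$, and \emph{bad}
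otherwise. Subdividing a bad simplex lowers the number of bad simplices, and
subdividing a good one preserves it. Divide the complexes in which $S$ is
full into classes $[K]$ under good moves. It suffices to extend
$K\mapsto[K]$ to all complexes containing $S$, so that $[K_\sigma]=[K]$
whenever $\sigma\notin S$.

Let $\sigma,\tau\notin S$ be distinct simplices, with new vertices $s,t$. If
$\sigma\subset\tau$, then $(K_\tau)_\sigma$ is the subdivision of $K_\sigma$
at $s*(\tau\setminus\sigma)$. If neither contains the other, then
$(K_\sigma)_\tau$ and $(K_\tau)_\sigma$ are equal, or become equal after
subdivision at $s*(\tau\setminus\sigma)$ and $t*(\sigma\setminus\tau)$,
respectively. Both assertions follow by listing the missing faces in the
subdivisions of $\sigma\cup\tau$.

Now induct on the number of bad simplices, setting $[K]=[K_\sigma]$ for a bad
$\sigma$. By these two assertions and the inductive hypothesis, the choice of
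$\sigma$ is immaterial, and $[K_\tau]=[(K_\tau)_\sigma]=[K_\sigma]$ for good
$\tau$.
\end{proof}

\section{Counting with a threshold.}\label{s:threshold}

For integers $s,t\geq0$ and $N\geq1$, write $s\sim_N t$ if $s=t$, or if
$s,t\geq N$ and $s\equiv t\pmod N$. For $f,g\in G(X)^+$, write $f\sim_Ng$ if
this relation holds at every lattice point. When $f,g$ are linear on a regular
triangulation, it suffices to test the vertices. Let $T_N(X)$ be the additive
monoid $G(X)^+/{\sim_N}$. Expanding in hats shows that $\sim_N$ is the monoid
congruence generated by the pairs $(Nf,2Nf)$.

For tuples $\bar a$ in $G(X)^+$ and $\bar b$ in $G(Y)^+$, write
$\bar a\approx_N\bar b$ if some isomorphism $T_N(X)\to T_N(Y)$ takes each
$[a_i]$ to $[b_i]$. By the preceding remark, an isomorphism at level $N$
induces one at every level dividing $N$.

\begin{lemma}\label{l:basic}
Suppose $\bar a\approx_{DN}\bar b$.
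\begin{enumerate}
\item For each non-empty set $I$ of indices, $\bigwedge_Ia_i=0$ if and only if
$\bigwedge_Ib_i=0$.
\item Let $n_{ji}\geq0$ be integers. If each $c_j=\frac1D\sum_in_{ji}a_i$ is
integral, so is each $d_j=\frac1D\sum_in_{ji}b_i$, and
$\bar c\approx_N\bar d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The meet in (1) is non-zero exactly when the classes $[a_i]$, $i\in I$, have a
common non-zero summand. For (2), let the given isomorphism take $[c_j]$ to
$[e_j]$. Then $De_j\sim_{DN}\sum_in_{ji}b_i$. Hence $d_j$ takes integer values
at lattice points, and $d_j\sim_Ne_j$.
\end{proof}

\begin{lemma}\label{l:transfer}
Let $u\in G(X)^+$ and $u'\in G(Y)^+$. If $u\approx_Nu'$ for all $N$, then
$(G(X),u)\equiv(G(Y),u')$. In particular, the MV-algebras $[0,u]$ and $[0,u']$
are elementarily equivalent.
\end{lemma}
\begin{proof}
Let $\Delta$ be a triangulation of $\R^r$ by simplicial cones, with primitive
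generators $v$. Write $x=\sum_v\beta_v(x)v$ for the expansion of $x$ in its
cone. Let $D\geq1$ make every $D\beta_v$ integral. Say that $(\Delta,D,N)$
\emph{controls} a formula $\phi(x_1,\dots,x_r)$ of lattice-ordered groups if,
for all cones $X,Y$ and tuples $\bar a,\bar b$,
\[
(D\beta_v(\bar a))_v\approx_N(D\beta_v(\bar b))_v
\quad\text{implies}\quad
\bigl(G(X)\models\phi(\bar a)\iff G(Y)\models\phi(\bar b)\bigr).
\]
By Lemma~\ref{l:basic}(2), we may refine $\Delta$ and change $D$ at the cost of
increasing $N$. It suffices to show that every formula is controlled.

For an equation $t=0$, take $\Delta$ on which $|t|$ is linear. The equation
holds exactly when $\beta_v(\bar a)=0$ for every $v$ with $t(v)\neq0$. For
connectives, take common refinements.

Suppose $(\Delta',D,N')$ controls $\phi(\bar x,y)$, and let
$\pi\colon\R^{r+1}\to\R^r$ forget $y$. Choose $\Delta$ so that the projection
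of each cone of $\Delta'$ is a union of cones of $\Delta$. Intersect the cones
of $\Delta'$ with the preimages of those of $\Delta$, and triangulate without
new rays. We may thus assume that each cone of $\Delta'$ projects into a cone
of $\Delta$, and that each generator $p$ of $\Delta'$ has either $\pi p=0$, or
$\pi p=q_pv$ for a generator $v$ of $\Delta$ and an integer $q_p\geq1$. Then
\[
\beta_v(\bar x)=\sum_{p\text{ over }v}q_p\,\beta'_p(\bar x,y).
\]
We may assume $D\mid N'$. Put $q=\prod q_p$ and $N=2N'q\sum q_p$. We show that
$(\Delta,D,N)$ controls $\exists y\,\phi$.

Let $\bar a,\bar b$ be related as in the definition, and let $\phi(\bar a,c)$
hold. Let the isomorphism take the class of $\alpha_p=D\beta'_p(\bar a,c)$ to
that of $\gamma_p\in G(Y)^+$. Then
\begin{equation}\label{e:round}
\sum_{p\text{ over }v}q_p\gamma_p\sim_ND\beta_v(\bar b).
\end{equation}
We can make (\ref{e:round}) an equality without changing the classes of the
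$\gamma_p$ modulo $\sim_{N'}$. Take a regular triangulation on which all these
functions are linear, and a vertex where the two sides differ. Both are at
least $N$ there, so some $\gamma_p$ in the sum is at least $N'$. Reduce each
such value, by a multiple of $N'q$, into $[N',N'+N'q)$. The left side is now at
most $N$, and falls short of the right side by a multiple of $N'q$. Make up the
difference by adding a multiple of $N'$ to one of the reduced values.

We now have $\bar\alpha\approx_{N'}\bar\gamma$, and
$\frac1D\sum_p\gamma_p\,p=(\bar b,d)$ for some function $d$. Since
$\frac1D\sum_p\alpha_p\,p=(\bar a,c)$ is integral, so is $d$: apply
Lemma~\ref{l:basic}(2), after adding multiples of $D$ to the last coordinates of
the vectors $p$ to make them non-negative. By Lemma~\ref{l:basic}(1), at each
point of $Y$ the vectors $p$ with $\gamma_p>0$ span a cone of $\Delta'$. Hence
$\gamma_p=D\beta'_p(\bar b,d)$, and $\phi(\bar b,d)$ holds.
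\end{proof}

\section{Modifications of cones.}\label{s:modifications}

In this section and the next, $N$ is divisible by every prime up to $2^{2^r}$,
for all dimensions $r$ of the cones involved. Every integer divides such an
$N$, so these levels suffice for Lemma~\ref{l:transfer}. A congruence between
integral maps is meant to hold at all lattice points.

A \emph{region} is a cone $Z\subseteq\R^r$, $r\geq2$, that is the closure of
its interior $Z^\circ$. We use the standard fact that a triangulation of a
region remains one when its interior rays are moved slightly.

\begin{definition}
A \emph{chart} of a cone $X$ is a subcone, identified with a region $Z$ by an
isomorphism, such that $Z^\circ$ is open in $X$. An integral homeomorphism
$\varphi\colon X'\to X$ is an \emph{$N$-modification} if there are finitely many
charts of $X$, with disjoint interiors, such that:
\begin{itemize}
\item[(i)] $\varphi$ is an isomorphism over the complement of their interiors;
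\item[(ii)] over each chart $Z\subseteq\R^r$, every $r$-dimensional linear
piece of $\varphi$ maps its lattice onto a subgroup of $\Z^r$ of index
$\equiv1\pmod N$.
\end{itemize}
\end{definition}

We shall reverse a modification by another one, whose charts contain in their
interiors no lattice point with a small coordinate. Three lemmas prepare for
this.

\begin{lemma}\label{l:approx}
Let $h\colon Y\to Z$ be a homogeneous PL homeomorphism of a cone onto a region,
and let $\lambda\colon Y\to\R^r$ be integral. Suppose that on
$h^{-1}(\partial Z)$ the map $h$ is integral and congruent to $\lambda$ modulo
$N$. Then some integral homeomorphism $Y\to Z$ agrees with $h$ there, and is
congruent to $\lambda$ modulo $N$ everywhere.
\end{lemma}
\begin{proof}
Take a regular triangulation on which $h$ and $\lambda$ are linear. For each
vertex $v$ over $Z^\circ$, replace $h(v)$ by a vector of $\lambda(v)+N\Z^r$
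pointing in nearly the same direction.
\end{proof}

\begin{lemma}\label{l:crt}
Let $L_1,\dots,L_C$ be direct summands of $\Z^r$ of rank at most $r-2$, with
$C\leq2^{2^r}$. Suppose $v_0\in\Z^r$ lies in no $L_i+\ell\Z^r$ with $\ell$ a
prime divisor of $N$. Then every non-empty open cone contains a vector
$v\equiv v_0\pmod N$ that is primitive in each $\Z^r/L_i$.
\end{lemma}
\begin{proof}
Choose a lattice point $y$ of the open cone outside all the subspaces $\R L_i$.
Let $\Pi$ be the finite set of primes $\ell\nmid N$ such that
$y\in L_i+\ell\Z^r$ for some $i$. These primes exceed $C$, so $C$ proper
subspaces cannot cover $(\Z/\ell)^r$. By the Chinese Remainder Theorem there is
$v_1\equiv v_0\pmod N$ that lies in no $L_i+\ell\Z^r$ with $\ell\in\Pi$, and in
none of the proper subspaces $\R L_i+\R y$.

Put $v=v_1+ty$, with $t$ divisible by $N$ and by the primes in $\Pi$. None of
the primes in $\Pi$ or dividing $N$ divides $v$ in any $\Z^r/L_i$. For all but
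finitely many other primes $\ell$, the vectors $v_1,y$ are independent modulo
each $L_i+\ell\Z^r$. At each remaining prime, each $i$ excludes at most one
residue of $t$, and $\ell>C$. So suitable $t$ exist, and can be taken large.
\end{proof}

\begin{lemma}\label{l:pyramid}
Let $\sigma=\R^r_{\geq0}$, $r\geq2$. Let $L\supseteq\Z^r$ be a lattice with
$c=[L:\Z^r]\equiv1\pmod N$, that coincides with $\Z^r$ on each coordinate
hyperplane. There are a region $Z\subseteq\sigma$ and a homogeneous PL
homeomorphism $\theta$ of $\sigma$, fixing $\partial\sigma$ pointwise, such that:
\begin{enumerate}
\item all coordinates of all points of $Z^\circ\cap\Z^r$ are at least $N$;
\item $\theta\colon(\sigma,L)\to(\sigma,\Z^r)$ is an $N$-modification with
chart $Z$;
\item $\theta(x)-x\in NL$ for all $x\in\sigma\cap L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose rational $z\in[1,2]^r$ and $0<\varepsilon<1$ so that no interval
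$[z_j/z_i,(1+\varepsilon)z_j/z_i]$, $i\neq j$, contains a quotient of two
positive integers smaller than $4N$. Put
\begin{align*}
C_i&=\{x\in\sigma\mid x_i/z_i\leq x_j/z_j\text{ for all }j\},\\
E_i&=\{x\in\sigma\mid(1+\varepsilon)x_i/z_i\leq x_j/z_j
 \text{ for all }j\neq i\}.
\end{align*}
The cones $C_i$ triangulate $\sigma$. The cone $E_i$ is spanned by the facet
$x_i=0$ and a vector interior to $C_i$. Let $Z$ be the region with interior
$\sigma\setminus\bigcup E_i$.

Let $x\in Z^\circ\cap\Z^r$, and let $i$ minimise $x_i/z_i$. For some $j\neq i$
we have $x_i/z_i\leq x_j/z_j<(1+\varepsilon)x_i/z_i$. If some coordinate of $x$
were less than $N$, then $0<x_i,x_j<4N$, contrary to the choice of $z$ and
$\varepsilon$. This proves (1).

The $i$th coordinate maps $L$ onto $\frac1c\Z$. Choose $g_i\in L$ with $i$th
coordinate $1/c$. Let $A_i$ be the linear map that fixes the hyperplane $x_i=0$
and sends $g_i$ to $cg_i-kN\sum_{j\neq i}e_j$. It maps $L$ isomorphically onto
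$\Z^r$, and $A_ix\equiv cx\pmod{N\Z^r}$ for $x\in L$. For a large integer $k$,
the map $A_i^{-1}$ sends the apex of $E_i$ to the interior of $C_i$. Coning
$\partial C_i$ from this vector and from the apex gives a PL homeomorphism of
$C_i$ that fixes its boundary and equals $A_i$ on $A_i^{-1}E_i$. Together these
form a homeomorphism $h$ of $\sigma$.

Apply Lemma~\ref{l:approx} to $h$ over $Z$, with $\lambda(x)=cx$, to get
$\theta$. Then (3) holds. Relative to positively oriented bases of $L$ and
$\Z^r$, each piece of $\theta$ has positive determinant congruent to
$c^{r-1}\equiv1$. This gives (2).
\end{proof}

\begin{lemma}\label{l:reverse}
Let $\varphi\colon X'\to X$ be an $N$-modification. Every triangulation of $X'$
has a regular subdivision $K$ for which there is an $N$-modification
$\psi\colon X\to X'$ with the following properties.
\begin{enumerate}
\item Each chart of $\psi$ is a region in a simplex of $K$, in the coordinates
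of that simplex. Its interior lattice points have all coordinates at least $N$.
\item The map $\varphi\psi$ is the identity outside the interiors of the charts
of $\varphi$. It maps each such interior to itself, and is congruent there to
the identity modulo $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pass to a regular subdivision in which the preimages of the charts are
subcomplexes on whose simplices $\varphi$ is linear. Let $K$ be its barycentric
subdivision, performed by Farey subdivisions. We work over each chart
$Z\subseteq\R^r$ separately.

We replace the image of each vertex over $Z^\circ$ by a vector congruent to it
modulo $N$, and of nearly the same direction. We do this so that every simplex
over $Z$ with at most $r-1$ vertices is sent to part of a basis. Over
$\partial Z$ this is already the case. Treat the remaining barycentres in order
of increasing dimension of their simplices. When $b$ is reached, there are at
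most $2^{2^r}$ simplices $\rho*b$ in which $\rho$ consists of at most $r-2$
barycentres of lower dimension. By induction, the image of each $\rho$ spans a
direct summand. Modulo each prime dividing $N$, the vector $\varphi(b)$ lies
outside this summand, because the pieces of $\varphi$ have index prime to $N$.
So Lemma~\ref{l:crt} supplies the new image of $b$.

We obtain an integral homeomorphism $\varphi_1\colon X'\to X$ that is congruent
to $\varphi$ over the charts, and equal to it elsewhere. Let $\sigma$ be a
simplex over $Z$ with $r$ vertices. Its determinant has kept its sign and its
residue modulo $N$, and its facets are mapped isomorphically. Therefore
Lemma~\ref{l:pyramid} applies to the preimage $L$ of $\Z^r$ under the linear map
$\varphi_1|_\sigma$. Put $\psi=\theta\varphi_1^{-1}$ on $\varphi_1(\sigma)$, and
$\psi=\varphi^{-1}$ outside the charts. These definitions agree on overlaps, and
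both assertions follow from Lemma~\ref{l:pyramid}.
\end{proof}

\begin{lemma}\label{l:intertwine}
Let $\varphi\colon X'\to X$ be an $N$-modification, and let $u\in G(X)^+$.
Suppose that on each chart $u$ is congruent modulo $N$ to an integral linear
form, and is at least $N$ at all interior lattice points. Then
$u\varphi\approx_Nu$.
\end{lemma}
\begin{proof}
Let $X_j$ be $X$ for even $j$ and $X'$ for odd $j$. Starting from
$\psi_0=\varphi$, apply Lemma~\ref{l:reverse} repeatedly. We get triangulations
$K_j$ of $X_j$ and modifications $\psi_j\colon X_{j+1}\to X_j$, for $j\geq1$.
Let $H_j$ consist of the elements of $G(X_j)^+$ that are linear on $K_j$. We can
arrange that $u\varphi\in H_1$, that $H_j\psi_j\subseteq H_{j+1}$ and
$H_j\subseteq H_{j+2}$, and that the $H_j$ exhaust $G(X')^+$ and $G(X)^+$.

For $f\in H_j$ we have
\begin{equation}\label{e:inverse}
f\psi_j\psi_{j+1}\sim_Nf.
\end{equation}
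Indeed, the two functions agree outside the interiors of the charts of $\psi_j$.
On such a chart $f$ is linear with non-negative integer coefficients. So either
both functions vanish there, or their values at interior lattice points are
congruent and at least $N$.

Composition with an integral map preserves $\sim_N$. Using (\ref{e:inverse})
twice, we get $f\psi_{j+2}\sim_Nf\psi_j\psi_{j+1}\psi_{j+2}\sim_Nf\psi_j$. Thus
the maps $[f]\mapsto[f\psi_j]$, for $f\in H_j$ and $j$ odd, combine into a
homomorphism $T_N(X')\to T_N(X)$. By (\ref{e:inverse}), the even $j$ give its
inverse. Finally, $u\varphi\psi_1\sim_Nu$ by Lemma~\ref{l:reverse}(2) and the
hypothesis on $u$.
\end{proof}

\section{Balanced manifolds: a criterion for elementary equivalence.}
\label{s:criterion}

\begin{theoremI}
Let $h\colon P\to Q$ be a PL homeomorphism of rational polyhedra, and let
$S\subseteq P$ be a subpolyhedron. Assume the following.
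\begin{itemize}
\item[(a)] The map $h$ restricts to a $\Z$-homeomorphism of $S$ onto $h(S)$.
\item[(b)] For each component $W$ of $P\setminus S$, both $W$ and $h(W)$ are
balanced manifolds of dimension at least two, and they contain equally many
points of denominator $d$, for every $d$.
\item[(c)] The map $h$ preserves the residue of each side $(\tau,\sigma)$ with
$\tau\subseteq S$ and $\sigma\not\subseteq S$.
\end{itemize}
Then $\McN(P)\equiv\McN(Q)$.
\end{theoremI}

In (c) we use regular triangulations for which $h|_S$ is simplicial. Then $h$
matches the sides at $\tau$ with the sides at $h(\tau)$, and these two simplices
have the same index.

For the proof we determine some weights that may be given to the new vertex of a
stellar subdivision. An integer prime to $N$ is called a \emph{unit}.

\begin{definition}
Let $(\sigma,w)$ be a weighted simplex with at least two vertices. A positive
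integer $z$ is \emph{admissible} for it in either of the following cases.
\begin{itemize}
\item[(A1)] $z$ is a unit, and $z\equiv w(p)$ modulo
$\gcd(N,\ind(\sigma\setminus p))$ for every $p\in\sigma$.
\item[(A2)] All weights of $\sigma$ are units. Moreover, $\sigma$ has at least
three vertices, or has two vertices whose weights add up to a multiple of $N$.
\end{itemize}
\end{definition}

Note that (A2) imposes no condition on $z$. If $p\in\sigma$ has unit weight, then
$w(p)$ is admissible by (A1). If two vertices have unit weights, then every unit
is admissible.

Let $B,B'$ be oriented balls with the same boundary, weighted modulo $q$. Write
$B\leftrightarrow B'$ if there are integral maps in both directions between
$|B|$ and $|B'|$ that fix the boundary, preserve $u$ modulo $q$, and have
determinant $\equiv1\pmod q$ on every top-dimensional linear piece. The maps need
not be injective. This is an equivalence relation, and it includes Farey
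subdivisions of interior simplices.

Let $q$ be a prime power. Call a path weighted in $\Z/q$ \emph{balanced} if
each edge has an invertible weight, and each inner weight divides the sum of its
two neighbours. The \emph{residue} at an end is the neighbouring weight modulo
the end weight.

\begin{lemma}\label{l:paths}
If balanced paths $I,J$ have the same weights and residues at their ends, then
$I\leftrightarrow J$.
\end{lemma}
\begin{proof}
We construct a map $|J|\to|I|$. Farey subdivision preserves the hypotheses. The
two elementary matrices generate the finite group $SL_2(\Z/q)$ as a monoid.
Hence any unimodular pair occurs as the weights of consecutive vertices inside a
suitable Farey subdivision of any given edge. We can therefore find vertices of
$J$ that have, in order, the same weights and residues as the inner vertices of
$I$. Cutting there, we may assume that $I$ is a single edge, with weights $a,b$.
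We may also assume that $J$ has an inner vertex of weight $0$.

Let $w_0=a,w_1,\dots,w_m=b$ be the weights of $J$, with $w_k=0$. Choose $t_0,t_m$
with $at_m-bt_0=1$. We seek $t_i\in\Z/q$ with
\[
w_it_{i+1}-w_{i+1}t_i=1\qquad(0\leq i<m).
\]
Since $w_1=b+ca$ for some $c$, we can put $t_1=t_m+ct_0$. Writing
$w_{i+1}=c_iw_i-w_{i-1}$, we continue with $t_{i+1}=c_it_i-t_{i-1}$ up to $t_k$.
Proceed in the same way from the other end. The two values of $t_k$ are
$w_{k-1}^{-1}$ and $-w_{k+1}^{-1}$, and these agree because $J$ is balanced.

Express each $(w_i,t_i)$ in the basis $(a,t_0),(b,t_m)$. The least non-negative
lifts of the coefficients define the required map.
\end{proof}

\begin{lemma}\label{l:frame}
Let $z$ be admissible for $\sigma$, and let $B(z)$ be the stellar subdivision of
$\sigma$ with new weight $z$. There is an $N$-modification $|B(z)|\to|\sigma|$,
with chart $|\sigma|$, that fixes the boundary and preserves $u$ modulo $N$.
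\end{lemma}
\begin{proof}
We first show that $\sigma\leftrightarrow B(z)$ modulo each prime power
$q\mid N$. By Lemma~\ref{l:paths}, we may replace an interior edge having an
invertible weight by any balanced path with the same end weights and residues:
join the maps with the identity of the link. Let $p\in\sigma$ have invertible
weight.

\emph{The weight $w(p)$.} Insert the Farey vertex $b$ of $\sigma$. Replace the
edge $(b,p)$ by $(b,p',p)$, with $w(p')=w(p)$. Now $b$ is the Farey vertex of
$(\sigma\setminus p)*p'$, and can be removed. So
$\sigma\leftrightarrow B(w(p))$, with inner vertex $p'$.

\emph{Case} (A1). Since $q$ is a prime power, the weights of $\sigma\setminus p$
generate the same ideal of $\Z/q$ as one of them, say $w(s)$. Thus
$z\equiv w(p)$ modulo $w(s)$, and we can replace $(p',s)$ by $(p',v,s)$ with
$w(v)=z$. Then $p'$ is the inner vertex of $(\sigma\setminus s)*v$. Removing it
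by the previous case leaves $B(z)$.

\emph{Case} (A2). Choose $s\in\sigma\setminus p$. Replace $(p',s)$ by
$(p',a,v,s)$, with $w(a)=-w(s)$ and $w(v)=z$. Remove $p'$ as before. Then $a$ is
the inner vertex of $(\sigma\setminus s)*v$, and its weight satisfies (A1) modulo
$q$ for that simplex. Removing it leaves $B(z)$.

For each maximal prime power $q\mid N$ we now have a map
$\lambda_q\colon|B(z)|\to\R^\sigma$. Choose integers $\epsilon_q$ with sum $1$,
congruent to $1$ modulo $q$ and to $0$ modulo $N/q$. Then
$\lambda=\sum\epsilon_q\lambda_q$ fixes the boundary. Modulo $N$, it preserves
$u$ and has determinant $1$. Apply Lemma~\ref{l:approx} to $\lambda$ and any
homogeneous PL homeomorphism $|B(z)|\to|\sigma|$ fixing the boundary.
\end{proof}

\begin{lemma}\label{l:move}
Let $\sigma$ be a simplex of $(K,w)$ whose link is a PL sphere, possibly empty,
and which has a vertex of weight at least $N$. Let $g$ divide all weights in its
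star. Suppose $z$ is admissible for $(\sigma,w/g)$, and $gz\geq N$. Give the new
vertex of $K_\sigma$ the weight $gz$. Then the functions $u$ on $|K|$ and $u'$ on
$|K_\sigma|$ satisfy $u\approx_Nu'$.
\end{lemma}
\begin{proof}
Join the map of Lemma~\ref{l:frame} with the identity of the link, and extend by
the identity to $\varphi\colon|K_\sigma|\to|K|$. Then $u\varphi\sim_Nu'$, because
the two functions are congruent and at least $N$ at lattice points of the open
star, and agree elsewhere.

By Alexander's theorem the link is stellar equivalent to the boundary of a
cross-polytope, so its cone is isomorphic to some $\R^k$. The cone of the star is
thus $\R^\sigma_{\geq0}\times\R^k$. On it $u/g=l(x)+m(y)$, with $l$ linear and
$m$ integral. By admissibility there is $e\in\Z^\sigma$ with
$l(e)\equiv1\pmod N$. In the chart $(x,y)\mapsto(x+m(y)e,y)$, the function $u$ is
congruent to a linear form. Now apply Lemma~\ref{l:intertwine}.
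\end{proof}

\begin{proof}[End of Proof of Theorem I]
Fix $N$. By Lemma~\ref{l:transfer}, it suffices to connect weighted
triangulations of $P$ and $Q$ by Farey subdivisions, the moves of
Lemma~\ref{l:move}, and their inverses.

\emph{Step 1: points of small denominator.} Compactly supported PL homeomorphisms
of a connected manifold of dimension at least two act transitively on tuples of
distinct rational points. So by (b) we may assume that $h$ matches the points of
each denominator $d<N$. Add these finitely many points to $S$.

Take regular triangulations of $P$ and $Q$ in which $S$ and $h(S)$ are full. A
regular subdivision of a full subcomplex extends to the whole complex by joins.
So by (a) we obtain regular triangulations $K,K'$ that share the weighted full
subcomplex $S$. Every vertex outside $S$ has weight at least $N$, and every
simplex outside $S$ has a PL sphere as its link. We preserve these properties by
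choosing new weights large.

We treat one component $W$ at a time. Let $n$ be its dimension. By (b), the
$n$-simplices meeting $W$ and $h(W)$ all have the same index $g$. From now on we
divide their weights by $g$, and perform each construction on both sides.

\emph{Step 2: making units available.} Insert into each $n$-simplex a vertex
whose weight satisfies (A1). This is possible by the Chinese Remainder Theorem:
a prime divides the index of at most one facet, and then it does not divide the
opposite weight.

Let $\tau\notin S$ be one of the original $(n-1)$-simplices, now lying in
$\tau*c_1$ and $\tau*c_2$. As $W$ is balanced, $w(c_1)+w(c_2)\equiv0$ modulo
$\gcd(N,\ind\tau)$. By (A1), insert into $\tau*c_1$ a vertex $c_3$ with
$w(c_3)\equiv-w(c_2)\pmod N$. Insert the Farey vertex of $\tau$. Its link is
$\partial\tau*\partial\{c_2,c_3\}$. By (A2) we may remove it so as to create the
edge $\{c_2,c_3\}$.

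Let instead $\tau\in S$, and let $\tau*c$ and $\tau*c'$ be corresponding
$n$-simplices on the two sides. By (c), $w(c)\equiv w(c')$ modulo
$\gcd(N,\ind\tau)$. By (A1), insert into each a vertex $v$ of weight $w(c)$. Add
the simplex $\tau*v$ to $S$, which remains full. The complexes are still PL
homeomorphic relative to $S$. Indeed, the insertion amounts to detaching $\tau*c$
from the interior of $\tau$, starring the detached copy of $\tau$ at $v$, and
gluing $\tau*v$ into the gap. The homeomorphism extends over $\tau*v$ by the
identity.

Every $n$-simplex outside $S$ now has two vertices of unit weight.

\emph{Step 3: making all weights equal.} Call a vertex outside $S$ \emph{neutral}
if its weight is $N+1$. By (A1), a simplex with a neutral vertex may be
subdivided by a new neutral vertex. So Lemma~\ref{l:alexander} lets us
retriangulate freely, relative to a full subcomplex outside which all vertices
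are neutral.

\begin{claimnonum}
Let $b\notin S$ have link $L_1*L_2$, where $L_1$ is a non-empty PL sphere with
neutral vertices. If $\dim L_1\geq1$, or if $w(b)$ is a unit, then $b$ can be made
neutral.
\end{claimnonum}

To see this, work in the ball $b*L_1$, joining every move with $L_2$. Subdivide
the edges at $b$ by neutral vertices, so that $L_1\cup\{b\}$ is full.
Retriangulate relative to $L_1\cup\{b\}$, so that $b$ results from starring a
top-dimensional simplex disjoint from $L_1$. Remove $b$, by (A2) in the first case
and by (A1) in the second. Finally, retriangulate relative to $L_1$ as a cone with
neutral apex. This proves the Claim.

Now star the simplices outside $S$ in order of decreasing dimension. By Step 2,
the $n$-simplices can be starred at neutral vertices. An $(n-1)$-simplex has a
vertex of unit weight, so it can be starred at a vertex of that weight. For
smaller simplices use the Farey vertex; for a $0$-simplex use the vertex itself.
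In the latter cases the vertex has link $L_1*L_2$, where $L_2$ is the boundary of
the simplex and $L_1$ consists of vertices inserted earlier. The Claim makes it
neutral before we go on.

All vertices outside $S$ are now neutral, on both sides. One more application of
Lemma~\ref{l:alexander}, to the closure of each component, completes the proof.
\end{proof}

\section{The singular set: solution to the classification problem in dimension
two.}\label{s:class}

Let $\dim P\leq2$. The \emph{singular set} $\Sing P$ consists of the points that
have no neighbourhood which is a balanced $2$-manifold. It is a union of vertices
and edges of any regular triangulation, and can be read off from the weights.

\begin{theoremII}[The classification problem]
Let $P,Q$ be rational polyhedra, with $\dim P\leq2$. Then
$\McN(P)\equiv\McN(Q)$ if, and only if, some PL homeomorphism $P\to Q$ satisfies
\textup{(a)--(c)} of Theorem~\textup{I} with $S=\Sing P$.
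\end{theoremII}

We must check that the relevant geometry is definable. The subpolyhedra of $P$ are
the zero sets $Z(f)$, for $f\in\McN(P)$. Recall also that, for fixed $k$, the
elements of $G(X)$ between $-ku$ and $ku$, and their operations, are uniformly
definable in $\McN(P)$ by means of good sequences \cite[Chapters 2 and 7]{cdm}.

\begin{lemma}\label{l:definable}
Each of the following conditions on subpolyhedra is expressed by a formula of
MV-algebras that does not depend on $P$. The integers $k,d,g,r$ are fixed.
\begin{enumerate}
\item Inclusion.
\item Having dimension at most $k$; being an arc, or a disc, with a given
boundary.
\item Being a point of denominator $d$.
\item For a disc $T$ and an arc $A\subseteq\partial T$: every side $(\tau,\sigma)$
of $T$ with $\tau\subseteq A$ has $g\mid\ind\tau$, and has residue $r$ modulo $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We claim that $Z(f)\subseteq Z(f')$ if and only if for each $0\leq a\leq f'$
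there is $0\leq b\leq f$ with $a-b\in2G(X)$. Use a regular triangulation on which
the functions are linear. If the inclusion holds, let $b$ be $1$ at the vertices
where $a$ is odd, and $0$ at the others. If it fails, take for $a$ the hat of a
vertex where $f=0<f'$.

(2) The lattice of subpolyhedra defines connectedness, closures of differences,
and nowhere density. It thus defines dimension, by induction, and pure dimension.
Its atoms are the rational points. An arc is a minimal connected subpolyhedron
containing two given distinct points.

A polyhedron of pure dimension two is a surface exactly when two conditions hold.
First, no arc lies in three subpolyhedra of pure dimension two whose pairwise
intersections have dimension at most one. Second, it is not the union of two
subpolyhedra of pure dimension two whose intersection has an isolated point. The
boundary of a surface is defined by counting sheets along arcs in the same way. A
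connected surface with non-empty boundary is a disc exactly when any two connected
subpolyhedra that cover it have connected intersection.

(3) The point $x$ has denominator $d$ exactly when the relation
$x\in Z(|f-f'|)$ has $d+1$ classes.

(4) Say that every subarc of $A$ contains an arc $A'$, lying in a disc
$T'\subseteq T$, for which there is $f\in\McN(P)$ with these properties:
$Z(f)\cap T'=A'$; the function $u-rf$ is divisible by $g$ on $T'$; and whenever
$Z(f')\cap T'=A'$, we have $f\leq f'$ in $T'$ near all but finitely many points of
$A'$. The last property makes $f$ the hat of the third vertex on a small regular
triangle with an edge in $A'$. So the statement implies the condition in (4). For
the converse take $T'$ to be a regular triangle, and $f$ that hat.
\end{proof}

\begin{proof}[Proof of Theorem II]
Sufficiency is Theorem I. Suppose $\McN(P)\equiv\McN(Q)$, so that $\dim Q\leq2$.
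Fix regular triangulations $K_0$ of $P$ and $K_0'$ of $Q$. Choose $m$ larger than
all their weights. Choose it also so large that, if a component of
$P\setminus\Sing P$ and one of $Q\setminus\Sing Q$ have equally many points of
each denominator $d\leq m$, then the same holds for all $d$.

An edge in either singular set has index at most $m$. Hence one formula defines
both singular sets. It describes the least subpolyhedron containing the points
that have no open disc as a neighbourhood, and the arcs along which two residues
have non-zero sum modulo some $g\leq m$.

Take a regular subdivision $K$ of $K_0$ whose vertices include all points of
denominator at most $m$. By Lemma~\ref{l:definable}, a single sentence asserts
that the polyhedron has a decomposition into points, arcs and discs with the same
incidences as $K$, and such that:
\begin{itemize}
\item the cells corresponding to $\Sing P$ form the singular set;
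\item the vertices have the same denominators as in $K$, and no other point has
denominator at most $m$;
\item the sides along singular edges have the same residues as in $K$, modulo the
indices of those edges in $K$.
\end{itemize}
This sentence holds in $\McN(Q)$. Extending cell by cell gives a PL homeomorphism
$h\colon P\to Q$ that respects these data. By the choice of $m$, it satisfies (b).

As with Farey sequences, the points of denominator at most $m$ subdivide each edge
of $K_0$ and $K_0'$ regularly. So the map $\Sing P\to\Sing Q$ that agrees with $h$
at these points, and is linear in between, is a $\Z$-homeomorphism. It differs
from $h$ by a homeomorphism of each singular edge of $K_0$ that fixes the
endpoints. Extend these homeomorphisms over $K_0$ by joins, and correct $h$
accordingly. Then (a) and (c) hold as well.
\end{proof}

For the square, the singular set is the boundary, whose edges have index $1$. So
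(c) is vacuous, and we obtain the description of the finitely presented algebras
elementarily equivalent to $\McN_2$ that was stated in the Introduction.

\section{An angle modulo eleven: solution to the rigidity problem.}
\label{s:rigidity}

\begin{theoremIII}[The rigidity problem]
Let $P$ be a rational polyhedron. If $\dim P\leq1$, every finitely presented
MV-algebra elementarily equivalent to $\McN(P)$ is isomorphic to it. If
$\dim P\geq2$, there are infinitely many pairwise non-isomorphic finitely presented
MV-algebras that are elementarily equivalent to $\McN(P)$, and are not free over
any Kleene algebra.
\end{theoremIII}

To tell these algebras apart, define for $a,b\in\Z/11$
\[
\chi(a,b)=\begin{cases}
\phantom{-}1&\text{if }a\neq0\text{ and }b/a\in\{3,4\},\\
-1&\text{if }a\neq0\text{ and }b/a\in\{7,8\},\\
\phantom{-}0&\text{otherwise.}
\end{cases}
\]
This is the odd modular symbol of level $11$, but we need only the following
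identities.

\begin{lemma}\label{l:chi}
For all $a,b\in\Z/11$ we have $\chi(a,b)=\chi(b,a)=-\chi(-a,b)$ and
\[
\chi(a,b)=\chi(a,a+b)+\chi(a+b,b).
\]
\end{lemma}
\begin{proof}
The first identities follow from $3\cdot4=1$ and $\{7,8\}=-\{3,4\}$. The last is
clear if $ab=0$. Otherwise put $t=b/a$. Then $\chi(a,a+b)$ is $1$ for $t=2,3$, is
$-1$ for $t=6,7$, and is $0$ otherwise. Likewise $\chi(a+b,b)$ is $1$ for $t=4,6$,
is $-1$ for $t=2,8$, and is $0$ otherwise.
\end{proof}

Fix $n\geq2$ and $g\geq1$. In a regular triangulation of a polyhedron $Q$ of
dimension $n$, let $\rho$ be an $(n-2)$-simplex with $11g\mid\ind\rho$. Its
\emph{angle} is
\[
\sum\chi\Bigl(\frac{\den a}{g},\frac{\den b}{g}\Bigr),
\]
summed over the $n$-simplices $\rho*\{a,b\}$ of index $g$. Let $\Br Q$ be the
union of the simplices $\rho$ with non-zero angle.

\begin{lemma}\label{l:branch}
The set $\Br Q$ does not depend on the triangulation, and is preserved by
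$\Z$-homeomorphisms. It is empty if $\McN(Q)$ is free over a Kleene algebra.
\end{lemma}
\begin{proof}
Let $\rho'$ be an $(n-2)$-simplex of a regular subdivision, with
$11g\mid\ind\rho'$. Let $\sigma\supseteq\rho'$ be an old $n$-simplex of index $g$.
Divide the lattice of $\sigma$ by that of $\rho'$. The quotient is $\Z^2$, and
$u/g$ induces a linear form modulo $11$ on it. The simplices around $\rho'$ in
$\sigma$ give a regular subdivision of a quadrant, a half-plane, or the plane. The
first case occurs exactly when $\rho'$ lies in an old $(n-2)$-simplex.

Regular subdivisions in $\Z^2$ are obtained by successive Farey subdivisions, and
these preserve the sum of the $\chi$'s by Lemma~\ref{l:chi}. So a quadrant
contributes its old term. A half-plane contributes $\chi(a,b)+\chi(b,-a)=0$, and
hence so does the plane. This proves the first assertions.

Suppose $\McN(Q)$ is free over a Kleene algebra $B$. It has finitely many
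homomorphisms to the three-element chain, and hence so does $B$. These separate
the elements of $B$ \cite{kalman}, so $B$ is finite. By \cite[Theorem I]{acm}, $Q$
is $\Z$-homeomorphic to a polyhedron with a regular triangulation whose weights
are $1$ and $2$. No index in it is divisible by $11$.
\end{proof}

\begin{proof}[Proof of Theorem III]
If $\dim P\leq1$, then $\Sing P=P$, and Theorem II applies.

Let $n=\dim P\geq2$. Take an $n$-simplex $\sigma$ in a regular triangulation of
$P$, and put $g=\ind\sigma$. Identify its lattice with $\Z^{n+1}$ so that $l=u/g$
is the last coordinate. Fix $k\geq1$, and put $d=11\cdot2^j$ with $j$ large. The
interior of the cone over $\sigma$ contains $2k$ distinct primitive vectors $f$
with $l(f)=d$: take the first coordinate prime to $22$.

For each such $f$ there is a basis $f_1=f,f_2,\dots,f_{n-1},p,q$ of $\Z^{n+1}$ with
$l(f_i)=d$ and $l(p)=1$, and with $l(q)$ any prescribed integer. Indeed, $l$
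induces a surjection $\Z^{n+1}/\Z f\to\Z/d$, and $GL_n(\Z)$ is transitive on such
surjections. One then adjusts the lifts by multiples of $f$.

For $k$ of the vectors $f$, take $l(q)=3$, and form the simplex with vertices
\[
f_1,\dots,f_{n-1},\ p,\ q.
\]
For the other $k$, take $l(q)=2+(n-1)d/2$, and form the simplex with vertices
\[
f_1,\dots,f_{n-1},\ p,\ 2q-p-\textstyle\sum_if_i.
\]
In each simplex add $mf$ to all vertices except $f$, with $m$ a fixed large even
integer. We obtain $2k$ disjoint simplices $T$ in the interior of $\sigma$. At the
vertices of each, $l$ takes the values
\[
d,\ (m+1)d,\dots,(m+1)d,\ md+1,\ md+3.
\]
Any $n$ of these numbers are coprime, since $d$ is even and prime to $3$.

Let the \emph{apex} of $T$ be the sum of its vertices for simplices of the first
kind, and half that sum for those of the second. In both cases the apex and any
$n$ vertices form a basis. The values of $l$ at the two kinds of apex are $2z$ and
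$z$, where $z\equiv2\pmod{11}$. Triangulate regularly the closure of
$P\setminus\bigcup T$, and cone each $\partial T$ from its apex. This is a regular
triangulation of $P$. Interchange the weights $2gz$ and $gz$ at the apexes, and let
$Q_k$ be the resulting polyhedron.

The change turns each $T$ into a $\Z$-homeomorphic copy of a simplex of the other
kind. So the number of points of each denominator in the interior of $\sigma$ is
unchanged. That interior is still balanced. This is clear away from the sets
$\partial T$; the $(n-1)$-simplices in those sets have index $g$, so their residues
vanish. Apply Theorem I, with $S$ the complement of the interior of $\sigma$. It
gives $\McN(Q_k)\equiv\McN(P)$.

By Lemma~\ref{l:branch}, $\Br P$ misses the interior of $\sigma$. In that interior,
$\Br Q_k$ therefore lies in $\bigcup\partial T$. Consider an $(n-2)$-simplex in the
face of $T$ spanned by its first $n-1$ vertices. The contribution of $T$ to its
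angle is
\[
\chi(1,4)+\chi(4,3)=1\qquad\text{or}\qquad\chi(1,2)+\chi(2,3)=-1,
\]
according as $T$ is of the first or the second kind. The interchange thus alters
this angle from $0$ to $\pm2$. Hence $\Br Q_k$ meets every $\partial T$, and has at
least $2k$ components. By Lemma~\ref{l:branch}, the algebras $\McN(Q_k)$ fall into
infinitely many isomorphism classes, and none is free over a Kleene algebra.
\end{proof}

\section{Concluding remarks.}

The algebra $\McN_n$ is free over the free Kleene algebra on $n$ generators. So
Theorem III shows that, among finitely presented MV-algebras, neither the free
algebras nor those free over a Kleene algebra are closed under elementary
equivalence. One might hope to restore this by a further algebraic hypothesis.

\begin{question}
Is a finitely generated projective MV-algebra free, if it is elementarily
equivalent to a free one?
\end{question}

It need not be. By Cabrer's theorem \cite{cabrer}, $\McN(Q)$ is projective if $Q$
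is contractible, has a point of denominator $1$, and has a regular triangulation
whose maximal simplices have index $1$. For $P=[0,1]^n$, $n\geq2$, the polyhedra
$Q_k$ have all three properties.

Bounding the number of generators does suffice. If $Q\subseteq[0,1]^n$ and
$\McN(Q)\equiv\McN_n$, then $Q$ contains every rational point of the cube, by
Lemma~\ref{l:definable}(3). So $Q$ is the cube.

\begin{question}
What is the solution to the classification problem in dimension three and higher?
\end{question}

We leave this open. Theorem I is a sufficient condition in every dimension, but we
do not claim that it is necessary beyond dimension two. It requires a
$\Z$-homeomorphism on the singular set. In Theorem II this comes for free, because
the singular set has dimension at most one and is therefore rigid. A general answer
will presumably require modifications inside the singular set as well.

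\end{document}
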